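# Mode counting, bistability and self-oscillations in collinear atomic four-wave mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two counterpropagating two-component condensates have many steady states for the same inputs. Numerical work on this system and on its optical counterpart has found only one branch to be stable. We prove this for beams of equal intensity and show that it fails for unequal ones. At equal intensities the $n$th branch below the uppermost one has exactly $n$ growing modes, for every interaction length, and the uppermost branch is nonlinearly stable. For every sufficiently small nonzero imbalance there are lengths and inputs at which two stable steady states coexist. We also obtain the sharp length below which all solutions forget their initial conditions, and an exact time-periodic solution above it.

PACS numbers: 03.75.-b, 42.65.Pc, 42.65.Sf

## I. Introduction

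Collisions give a Bose-Einstein condensate a cubic nonlinearity, so that matter waves can mix much as light does in a Kerr medium [1]. When the waves counterpropagate in a guide, the inputs are prescribed at opposite ends and no longer fix the steady state uniquely. The output is then decided by stability.

The question has a long history in optics. Kaplan and Law [2] found multivalued steady states, and Zakharov and Mikhailov [3] related the dynamics to that of classical spin fields. Interest was renewed by polarization attraction in fibers [4,5] and by its multimode extensions [6]. A working rule in that field holds that steady states without spatial oscillations are the stable ones [7]. For the different problem of nonlinear Bragg gratings, Pelinovsky and Scheel [8] proved that branches of negative slope are unstable. An argument of that kind gives only the parity of the number of growing modes, and leaves branches of positive slope undecided.

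Heurich, Pu, Moore and Meystre [9] introduced the matter-wave problem and solved its steady state for equal intensities. They found numerically that only the uppermost branch is stable, and asked whether unequal intensities or scattering lengths could produce multistability. The closest later work is that of Turitsyn and Wabnitz [10], whose fiber equations are equivalent to those of Ref. [9]. They obtained the steady states for arbitrary intensities and counted growing modes by numerical contour integration over a wide range of parameters. They too found a single stable branch, and noted that they knew of no analytical proof. They also found inputs with no stable steady state, and left the resulting motion open.

Here we treat the problem analytically. For equal intensities we find the exact number of growing modes of every steady state, which proves the observation of Refs. [9,10]. For unequal intensities we show that a second branch can be stable. This disproves the single-branch rule in general and answers the question of Ref. [9] in the affirmative. Both results rest on a set of conserved fluxes that restrict the frequencies at which a mode can change stability.

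Section II sets up the model and Section III recalls its steady states. Section IV derives the flux identities and the mode count. Bistability is the subject of Section V and time-periodic solutions that of Section VI. Section VII summarizes the results, and three appendices complete the proofs.

## II. Model

We use the mean-field envelope equations of Ref. [9], with all collision strengths equal to $g>0$. The forward and backward spinors $\phi_f$ and $\phi_b$ obey

$$
i(\partial_t+v_g\partial_z)\phi_f=g\left[(\rho_f+\rho_b)\phi_f+(\phi_b^\dagger\phi_f)\phi_b\right] \tag{1}
$$

on $0\le z\le L$, together with the equation obtained by $f\leftrightarrow b$ and $v_g\to-v_g$. Here $v_g$ is the atomic velocity. The densities $\rho_{f,b}=\phi_{f,b}^\dagger\phi_{f,b}$ are transported unchanged, so for constant input densities they are uniform after one transit.

We measure lengths in units of $L_0=v_g/(g\sqrt{\rho_f\rho_b})$ and times in units of $L_0/v_g$. At equal intensities $L_0=4L_c$ in the notation of Ref. [9]. We also set

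$$
a=\sqrt{\rho_f/\rho_b},\qquad b=1/a,\qquad \delta=a-b,\qquad \mu=(a+b)/2 .
$$

The unit Bloch vectors $\mathbf s=\phi_f^\dagger\boldsymbol\sigma\phi_f/\rho_f$ and $\mathbf j=\phi_b^\dagger\boldsymbol\sigma\phi_b/\rho_b$ then satisfy

$$
D_+\mathbf s=b\,\mathbf j\times\mathbf s,\qquad D_-\mathbf j=a\,\mathbf s\times\mathbf j,\qquad D_\pm=\partial_t\pm\partial_z , \tag{2}
$$

with $\mathbf s(0)$ and $\mathbf j(L)$ prescribed. Once $\mathbf s$ and $\mathbf j$ are known, Eq. (1) is a linear equation along each characteristic and determines the spinors.

A steady state will be called *stable* if all sufficiently small continuous perturbations that respect the inputs decay exponentially, uniformly in $z$, under the nonlinear equations (2).

## III. Steady state

The results of this section are those of Refs. [2,9,10]. In a steady state the vector $\mathbf K=a\mathbf s-b\mathbf j$ is constant, and

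$$
\mathbf s'=-\mathbf K\times\mathbf s,\qquad \mathbf j'=-\mathbf K\times\mathbf j .
$$

The two vectors therefore precess rigidly, at a fixed mutual angle $\theta$. We write

$$
c=\cos\theta,\qquad q=\sin^2(\theta/2),\qquad \kappa^2=|\mathbf K|^2=a^2+b^2-2c=\delta^2+4q .
$$

The components of $\mathbf s$ and $\mathbf j$ perpendicular to $\mathbf K$ are parallel, and their product is $\sin^2\theta/\kappa^2$. The mismatch of the inputs, $\eta=[1-\mathbf s(0)\cdot\mathbf j(L)]/2$, is thus

$$
\eta=q\left[1+\frac{4(1-q)}{\kappa^2}\sin^2\frac{\kappa L}{2}\right]. \tag{3}
$$

By rotational invariance, each root $q$ gives exactly one steady state when $\eta<1$. For orthogonal internal states, $\eta=1$, the root $q=1$ is the uniform state. Any other root then gives a circle of states related by rotations about the input axis.

For equal intensities we introduce

$$
x=\frac{\kappa L}{2},\qquad \tau=\frac{4-\kappa^2}{\kappa^2},\qquad \Psi=x-\arctan(\tau x).
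$$

Equation (3) becomes the input-output relation of Ref. [9],

$$
1-\eta=I(\kappa)\equiv(1-\kappa^2/4)\cos^2x,\qquad 0\le\kappa\le2, \tag{4}
$$

whose slope is

$$
\frac{dI}{d\kappa}=-\frac\kappa2\cos x\,(\cos x+\tau x\sin x)=-\frac{\kappa}{2}\sqrt{1+\tau^2x^2}\,\cos x\cos\Psi . \tag{5}
$$

We number the intervals on which $I$ is monotonic by $n=0,1,2,\dots$, in order of increasing $\kappa$. The uppermost branch of Ref. [9], $\kappa L<\pi$, is $n=0$. In the conventions of Ref. [10] it is the lowest one.

## IV. Stability analysis

Short samples can be treated without linearizing. Take two solutions of Eqs. (2) with the same inputs, whose directions may depend on time. Let $d_f=\sqrt a\,|\mathbf s-\hat{\mathbf s}|$ and $d_b=\sqrt b\,|\mathbf j-\hat{\mathbf j}|$. Since rotations preserve length,

$$
D_+d_f\le d_b,\qquad D_-d_b\le d_f,\qquad d_f(0,t)=d_b(L,t)=0 . \tag{6}
$$

The two differential relations hold with equality for the pair

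$$
e^{-t\cos\varphi}\big(\sin(z\sin\varphi+\varphi_0),\ \sin(\varphi-z\sin\varphi-\varphi_0)\big). \tag{7}
$$

If $L<\pi/2$, choose $\varphi\in(0,\pi/2)$ and $\varphi_0>0$ with $L\sin\varphi+\varphi_0<\varphi$. Both entries of (7) are then positive on $[0,L]$. Integrating (6) along characteristics and iterating shows that a multiple of (7) which bounds $(d_f,d_b)$ initially does so for all time. Equation (3) always has a root, since its right side runs from 0 to 1.

*For $L<\pi/2$, whatever the intensities and inputs, any two solutions therefore approach each other exponentially. For constant inputs there is a single steady state, and it attracts every solution.* Section VI shows that $\pi/2$ cannot be increased.

For longer samples we linearize in the frame that precesses with the steady state, as in Ref. [10]. Let $\mathbf n$ be a unit vector normal to $\mathbf s$ and $\mathbf j$. We write their perturbations as $u_1\,\mathbf n\times\mathbf s+u_2\mathbf n$ and $v_1\,\mathbf n\times\mathbf j+v_2\mathbf n$. Equations (2) give

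$$
D_+u=R(au-bCv),\qquad D_-v=R(bv-aCu),\qquad u(0)=v(L)=0, \tag{8}
$$

where

$$
R=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad C=\begin{pmatrix}c&0\\0&1\end{pmatrix}.
$$

Solutions $y=(u,v)\propto e^{\lambda t}$ exist at the zeros of an entire characteristic determinant. Let $N$ be the number of zeros with $\operatorname{Re}\lambda>0$, counted with multiplicity. Appendix A shows that these zeros cannot escape to infinity as the parameters vary, and that the spectrum decides nonlinear stability.

In two cases all eigenvalues have $\operatorname{Re}\lambda<0$. The first is $L<\pi/2$, because $\sqrt a|u|$ and $\sqrt b|v|$ obey (6). The second is $q=0$, where

$$
2\operatorname{Re}\lambda\int_0^L(a|u|^2+b|v|^2)\,dz=-a|u(L)|^2-b|v(0)|^2 . \tag{9}
$$

The right side is strictly negative, since an eigenfunction cannot vanish entirely at an end point.

The number $N$ can change only when an eigenvalue reaches the imaginary axis. We therefore put $\lambda=i\omega$ and consider the four-dimensional space of solutions of the differential equations (8), without boundary conditions. Differentiation shows that the Hermitian form

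$$
\langle y,\hat y\rangle=-i\,(a\,u^\dagger R\hat u-b\,v^\dagger R\hat v)
$$

is independent of $z$ on this space. The coefficients of (8) are constant, so the operators $E_\pm=\omega\mp i\partial_z$ act on the same space. They are symmetric with respect to the form, and $E_++E_-=2\omega$. Every moment $\langle y,E_+^kE_-^ly\rangle$ is thus a conserved flux, which may be evaluated at either end of the sample.

Let $\sigma(u)=-iu^\dagger Ru$, and note that $\sigma(Au)=\sigma(u)\det A$ for any real matrix $A$. From Eqs. (8),

$$
\langle y,E_+y\rangle=\mathcal D(y)-2\omega b\,\sigma(v),\qquad
\langle y,E_-y\rangle=2\omega a\,\sigma(u)-\mathcal D(y), \tag{10}
$$

with $\mathcal D(y)=a^2|u|^2+b^2|v|^2-2\operatorname{Re}u^\dagger Cv$. If $y$ is an eigenfunction, the boundary conditions give

$$
E_+y\big|_{L}=-ia\,(Ru,\,RCu),\qquad E_-y\big|_{0}=-ib\,(RCv,\,Rv). \tag{11}
$$

We define $P_L=a^2|u(L)|^2>0$, $P_0=b^2|v(0)|^2>0$ and

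$$
\Sigma=\langle y,y\rangle=a\,\sigma(u(L))=-b\,\sigma(v(0)).
$$

Evaluating the moments of $E_+$ at $z=L$ and those of $E_-$ at $z=0$ yields

$$
\langle y,E_+y\rangle=P_L,\qquad \langle E_+y,E_+y\rangle=(a^2-c)\Sigma,
$$

$$
\langle y,E_-y\rangle=-P_0,\qquad \langle E_-y,E_-y\rangle=(b^2-c)\Sigma .
$$

The relations $E_++E_-=2\omega$ and $E_+^2-E_-^2=2\omega(E_+-E_-)$ now become

$$
2\omega\Sigma=P_L-P_0,\qquad (a^2-b^2)\Sigma=2\omega(P_L+P_0). \tag{12}
$$

For $a=b$ the second identity forces $\omega=0$. *At equal intensities, no steady state has a nonzero imaginary eigenvalue.*

We take $a=b=1$ for the rest of this section, fix $\kappa\in(0,2]$, and let the length grow from a small value. It remains to find when, and in which direction, eigenvalues pass through zero. This is the same strategy as the counting of conjugate points in Sturm theory.

Shift the interval to $[-\ell,\ell]$ with $\ell=L/2$, and set $X=u_1+v_1$, $Y=u_1-v_1$, $Z=u_2+v_2$ and $W=u_2-v_2$. Then

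$$
\begin{aligned}
Y'&=-\lambda X, & X'&=-\lambda Y-2W,\\
W'&=-\lambda Z+\tfrac12\kappa^2X,\qquad & Z'&=-\lambda W+\tfrac12\tau\kappa^2Y .
\end{aligned} \tag{13}
$$

Reflection symmetry splits the problem into an even class, $X(0)=Z(0)=0$, and an odd class, $Y(0)=W(0)=0$. In each class the remaining conditions are $X=Y$ and $Z=W$ at $z=\ell$. They define a $2\times2$ characteristic determinant.

At $\lambda=0$ the equations are elementary. The odd class has a mode precisely when $\cos x=0$, namely

$$
X=\cos\kappa z,\quad W=\tfrac\kappa2\sin\kappa z,\quad Y=0,\quad Z=\tfrac\kappa2\sin x . \tag{14}
$$

The even class has one precisely when $\cos x+\tau x\sin x=0$, that is, when $\cos\Psi=0$. It is

$$
X=-\tfrac2\kappa\sin\kappa z,\quad W=\cos\kappa z,\quad Y=-\tfrac2\kappa\sin x,\quad Z=-\tau\kappa z\sin x . \tag{15}
$$

Each mode is unique in its class up to a factor.

For solutions $y,\hat y$ of (13) with parameters $\lambda,\hat\lambda$, the bilinear expression $\mathcal W(y,\hat y)=W\hat X-X\hat W+Y\hat Z-Z\hat Y$ obeys

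$$
\mathcal W'=(\hat\lambda-\lambda)(X\hat Z+Z\hat X-Y\hat W-W\hat Y). \tag{16}
$$

It vanishes at $z=0$ within either class. It also vanishes on any two vectors that satisfy $X=Y$ and $Z=W$. For a zero mode $y$ let

$$
\mathcal N=2\int_0^\ell(XZ-YW)\,dz .
$$

Integration gives $\mathcal N=1$ for (14) and $\mathcal N=4(1+\tau\sin^2x)/\kappa^2$ for (15).

If the determinant had a multiple zero at the origin, there would be an analytic family $\hat y(\hat\lambda)$ through $y$ satisfying the boundary conditions up to $O(\hat\lambda^2)$. Integrating (16) would then give $\mathcal N=0$. The zero is therefore simple, and it continues to a smooth real eigenvalue $\lambda(\ell)$.

Now take for $\hat y$ the eigenfunction at a nearby half-length $\hat\ell$. We integrate (16), use $\hat y(\ell)=\hat y(\hat\ell)-(\hat\ell-\ell)y'(\ell)+o(\hat\ell-\ell)$, and obtain

$$
\mathcal N\,\frac{d\lambda}{d\ell}=-\mathcal W(y,y')=2W^2+\tfrac12\kappa^2(X^2-\tau Y^2).
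$$

For the two classes this reads

$$
\left.\frac{d\lambda}{d\ell}\right|_{\rm odd}=\frac{\kappa^2}{2},\qquad
\left.\frac{d\lambda}{d\ell}\right|_{\rm even}=\frac{\kappa^2}{2}\,\frac{1-\tau\sin^2x}{1+\tau\sin^2x}. \tag{17}
$$

At an even crossing $x\ge\pi/2$, so $1/\sin^2x=1+\tau^2x^2>\tau$. Both velocities are positive, and every crossing adds one growing mode.

Let $\nu(x)$ denote the number of terms of the sequence $\pi/2,3\pi/2,5\pi/2,\dots$ that are smaller than $x$. At fixed $\kappa$ we have $-\pi/2<\Psi\le x$ and $d\Psi/dx\ge1-1/(2x)$, so $\Psi$ passes each of these values once. Adding the crossings of the two classes gives

$$
\boxed{\,N=\nu\!\left(\frac{\kappa L}{2}\right)+\nu\!\left(\frac{\kappa L}{2}-\arctan\frac{(4-\kappa^2)L}{2\kappa}\right)} \tag{18}
$$

At fixed $L$, both $x$ and $\Psi$ increase strictly with $\kappa$, starting from $0$ and $-\pi/2$. By Eq. (5), the right side of (18) is then the number of turning points of $I$ between $0$ and $\kappa$. On branch $0$ the function $I$ falls from 1 to 0, so this branch contains one solution for each input. Its end point $\kappa=0$ is covered by Eq. (9). Together with Appendix A, this completes the classification.

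*At equal intensities and for any length, a steady state in the interior of branch $n$ has exactly $n$ growing modes and no neutral ones. For every $\eta<1$ the unique state with $\kappa L<\pi$ is stable, and all others are nonlinearly unstable. For $\eta=1$ and $L>\pi/2$, the circle of states with $\kappa L=\pi$ attracts nearby solutions exponentially, and all other steady states are unstable.*

In the last case the only neutral mode is the simple mode (14), which is tangent to the circle.

## V. Bistability

For $\delta\ne0$, Eq. (3) resembles the response of a nonlinear Fabry-Perot resonator, with sharp resonances at $\kappa L=2\pi,4\pi,\dots$ when $\kappa$ is small. The imbalance allows the first resonance to be reached while the nonlinear part of $\kappa^2=\delta^2+4q$ is still a small correction. This is impossible at $\delta=0$.

By the symmetry between the beams we may take $\delta>0$. We fix positive numbers $h$ and $r_{\rm in}$, consider long samples, and put

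$$
\delta=\frac{2\pi}{L}\left(1-\frac hL\right),\qquad \eta=\frac{2\pi^2r_{\rm in}}{L^3},\qquad q=\frac{2\pi^2r}{L^3}. \tag{19}
$$

Equation (3) implies $q\le\eta$, so every steady state has $r\le r_{\rm in}$. For bounded $r$ we have $\kappa L=2\pi[1+(r-h)/L+O(L^{-2})]$, and Eq. (3) becomes

$$
r_{\rm in}=f(r)+O(1/L),\qquad f(r)=r\left[1+(r-h)^2\right]. \tag{20}
$$

The remainder is analytic in $r$ and $1/L$. The cubic $f$ is the familiar one of a driven Kerr oscillator [11], and it has a local maximum and a local minimum when $h>\sqrt3$. If $r_{\rm in}$ lies strictly between these two values, there are exactly three steady states for large $L$.

Section IV shows that a positive slope is no guarantee of stability in this system, so the entire spectrum has to be controlled. The third moments of $E_\pm$ make this possible. As shown in Appendix B, for $a>b$ and $c\ge0$ any imaginary eigenvalue $i\omega$ satisfies

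$$
4\omega^2\le a^4(a^2-b^2)\sin^2\theta . \tag{21}
$$

Under the scaling (19) this gives $\omega=O(L^{-2})$, a range that contains a bounded number of modes. These are computed in Appendix C. Two eigenvalues are

$$
\lambda_\pm=\frac{\pi^2}{L^3}\left[-1\pm\sqrt{1-f'(r)}+o(1)\right], \tag{22}
$$

and all other eigenvalues of (8) have negative real part. The outer roots of the cubic have $f'>0$ and the middle root has $f'<0$.

*Let $h>\sqrt3$, and let $r_{\rm in}$ lie strictly between the local extreme values of $f$. For all sufficiently large $L$, the system with parameters (19) has exactly three steady states. The outer two are both stable, and the middle one has exactly one growing mode.*

For example, with $h=r_{\rm in}=5/2$ the stable states tend to $r=1/2$ and $r=5/2$, and the unstable one to $r=2$.

Every sufficiently small $\delta>0$ has the form (19) for some large $L$. Bistability thus occurs at arbitrarily small imbalance, at a physical length close to $2\pi v_g/(g|\rho_f-\rho_b|)$. The mechanism is related to that of nonlinear distributed feedback structures [12], whose band-edge modes have losses of order $L^{-3}$ [13]. Here the grating is written by the matter waves themselves.

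## VI. Self-oscillations

We now turn to orthogonal inputs, $\mathbf s(0)=\mathbf e=-\mathbf j(L)$. It is convenient to use the circular components $U=\sqrt a\,(u_1+iu_2)$ and $V=\sqrt b\,(v_1+iv_2)$. Quantities with a tilde, and their equations, are obtained by replacing each explicit $i$ by $-i$. For any $q$, Eqs. (8) read

$$
D_+U=i[aU-(1-q)V+q\tilde V],\qquad D_-V=i[bV-(1-q)U+q\tilde U]. \tag{23}
$$

For the uniform state, $q=1$, a solution is obtained by setting $(U,i\tilde V)$ equal to $e^{i(\delta t/2+\mu z)}$ times the pair (7), with $\varphi_0=0$ and $L\sin\varphi=\varphi$. When $L>\pi/2$ this equation has a root $\varphi\in(\pi/2,\pi)$, and the eigenvalue

$$
\lambda=-\cos\varphi+i\delta/2
$$

has positive real part. This is the usual threshold of a backward-wave oscillator [14], found for equal intensities in Refs. [9,10]. It shows that the global bound $L<\pi/2$ of Section IV is sharp.

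For $\delta\ne0$ we have $4q<\kappa^2$, and $q=1$ is the only root of Eq. (3) with $\eta=1$. Above threshold there is consequently no stable steady state. We look instead for a pattern that rotates about $\mathbf e$ at the angular frequency $\Omega=\delta/2$. Its profile obeys

$$
\mathbf s'=(b\mathbf j-\Omega\mathbf e)\times\mathbf s,\qquad \mathbf j'=(\Omega\mathbf e-a\mathbf s)\times\mathbf j . \tag{24}
$$

We start from $\mathbf s(0)=\mathbf e$ and $\mathbf e\cdot\mathbf j(0)=-1+2aw$, with $0<w<\min(a,b)$. Let $T=\mathbf e\cdot(\mathbf j\times\mathbf s)$. The derivatives of $\mathbf e\cdot\mathbf s$, $\mathbf e\cdot\mathbf j$ and $\mathbf s\cdot\mathbf j$ are $bT$, $aT$ and $\delta\, T$. Defining $\xi$ by $\xi'=-T/2$ and $\xi(0)=0$, we find

$$
\mathbf e\cdot\mathbf s=1-2b\xi,\qquad \mathbf e\cdot\mathbf j=-1+2a(w-\xi),\qquad \mathbf s\cdot\mathbf j=-1+2b\xi+2a(w-\xi).
$$

Since $T^2$ is the Gram determinant of the three vectors,

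$$
\xi'^2=4\xi(w-\xi)\left[1-b\xi-a(w-\xi)\right].
$$

The analytic function $\xi$ is not constant, because $\mathbf s'(0)\neq0$. It therefore rises from $0$ to $w$, where $\mathbf j=-\mathbf e$ as required. With $\xi=w\sin^2\chi$, this happens at

$$
L=\int_0^{\pi/2}\frac{d\chi}{\sqrt{1-w(a\cos^2\chi+b\sin^2\chi)}} . \tag{25}
$$

The right side increases strictly from $\pi/2$ to infinity as $w$ runs from $0$ to $\min(a,b)$. Each $L>\pi/2$ thus determines one $w$.

At $\delta=0$ this solution is the attracting circle $\kappa L=\pi$ of Section IV. At fixed $L$ its profile depends continuously on $\delta$. By Gronwall's inequality, so does the linearized evolution over a fixed time in the rotating frame, in operator norm. At $\delta=0$ that operator has a simple eigenvalue $1$, with the rest of its spectrum in a disk of radius less than one. This separation persists for small $\delta$, and rotational symmetry keeps the simple eigenvalue at $1$. Appendix A then applies.

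*For orthogonal inputs, unequal intensities and any $L>\pi/2$, there is an exact time-periodic solution whose angular frequency, in physical units, is*

$$
\Omega=\tfrac12\,g(\rho_f-\rho_b). \tag{26}
$$

*For each such $L$, this orbit attracts nearby solutions if $|\delta|$ is small enough.*

The frequency depends on neither the length nor the amplitude. Each beam leaves with a density $w\sqrt{\rho_f\rho_b}$ transferred to the other internal state, so the weaker beam is fully converted as $L\to\infty$. The self-oscillating state of Ref. [9] is the stationary member of this family.

## VII. Summary and conclusion

We have determined the stability of the steady states of collinear four-wave mixing with balanced beams. Oscillatory changes of stability are excluded by the identities (12), and Eq. (18) gives the number of growing modes for all lengths and inputs. The single-branch rule found numerically in Refs. [9,10] follows. It does not extend to unbalanced beams, which can be bistable and can oscillate at the frequency (26). Since the equations are equivalent, these results also hold for the fiber model of Ref. [10].

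Some questions remain open. Above threshold our stability statements are local, so they do not exclude additional time-dependent attractors. The bistable regime has been established for long samples and nearly parallel inputs, without an estimate of the shortest length at which it appears. Unequal collision strengths and corrections to the mean-field envelope equations lie outside the present analysis.

## Appendix A

Let $\mathcal X$ be the space of continuous $(u,v)$ with $u(0)=v(L)=0$, equipped with the maximum norm. Iteration along characteristics shows that the nonlinear evolution over a fixed time $t$ is a smooth map near the origin of $\mathcal X$. Its derivative is the strongly continuous semigroup $\mathcal U_t$ of Eqs. (8).

For $t>L$,

$$
u(z,t)=-b\int_0^z e^{a(z-z')R}\,RC\,v(z',t-z+z')\,dz' .
$$

Compare this with the same expression at $(z-\Delta,t+\Delta)$. After a shift of $z'$ by $\Delta$, the two arguments of $v$ lie on a common backward characteristic, along which $D_-v$ is bounded by (8). The two values of $u$ therefore differ by $O(\Delta)$. Since $D_+u$ is also bounded by (8), $u$ is Lipschitz continuous in $(z,t)$, and the same holds for $v$. The Lipschitz constants are bounded by a multiple of the initial norm, locally uniformly in the parameters.

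Applied to a solution $e^{\lambda t}y(z)$, this estimate bounds $|\lambda|$ in the half plane $\operatorname{Re}\lambda\ge0$. By the argument principle, $N$ is then constant as long as no eigenvalue meets the imaginary axis.

By the Arzelà-Ascoli theorem, $\mathcal U_t$ is also compact for $t>L$. The nonzero spectrum of an eventually compact semigroup consists of the numbers $e^{\lambda t}$, and only finitely many eigenvalues $\lambda$ lie to the right of any vertical line [15]. If all have negative real part, then $\|\mathcal U_t\|<1/2$ for some $t$. The nonlinear map is then a local contraction, which proves stability. If some $\operatorname{Re}\lambda>0$, we use the theorem that a fixed point of a $C^2$ map on a Banach space is unstable when its derivative has spectral radius greater than one [16].

Finally, consider a circle of fixed points generated by rotations. Suppose that $1$ is a simple eigenvalue and that the rest of the spectrum lies in a disk of radius less than one. By the implicit function theorem, any nearby state is a point of the circle plus a small displacement $y$ in the decaying subspace at that point. A sufficiently high iterate of the map halves $\|y\|$ and moves the base point by $O(\|y\|^2)$. Repeating this step gives exponential convergence to a point of the circle.

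## Appendix B

We apply Eqs. (10) to the solution $E_+y$ at $z=L$ and to the solution $E_-y$ at $z=0$. With the boundary values (11),

$$
\begin{aligned}
\langle y,E_+^2E_-y\rangle&=2\omega a^2\Sigma-\kappa^2P_L+\sin^2\theta\,|u_1(L)|^2,\\
\langle y,E_-^2E_+y\rangle&=2\omega b^2\Sigma+\kappa^2P_0-\sin^2\theta\,|v_1(0)|^2 .
\end{aligned}
$$

Because $E_+^2E_-+E_-^2E_+=\omega(4\omega^2-E_+^2-E_-^2)$, the sum of the left sides is $\omega(4\omega^2-\kappa^2)\Sigma$. The first of Eqs. (12) then gives

$$
\sin^2\theta\left(|v_1(0)|^2-|u_1(L)|^2\right)=\omega\Sigma\,(a^2+b^2+2c-4\omega^2). \tag{B1}
$$

For $a>b$, Eqs. (12) imply

$$
\omega\Sigma=\frac{2\omega^2(P_L+P_0)}{a^2-b^2},\qquad 4\omega^2=(a^2-b^2)\frac{P_L-P_0}{P_L+P_0}\le a^2-b^2 .
$$

If $c\ge0$, the last factor in (B1) is thus at least $2b^2$. The left side of (B1) is at most $a^2(P_L+P_0)\sin^2\theta$. Combining the two bounds gives Eq. (21).

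## Appendix C

We use the scaling (19), with $r$ in a fixed bounded interval $[0,r_{\max}]$. All estimates are uniform on this interval. Set $\epsilon=1/L$, $\zeta=\epsilon z$, $\lambda=\epsilon^2\Lambda$ and

$$
U+V=e^{i\delta z/2}F,\qquad U-V=-\tfrac{i\epsilon}{2}\,e^{i\delta z/2}G .
$$

With primes denoting $d/d\zeta$, Eqs. (23) become

$$
\begin{aligned}
F'&=\tfrac12(\mu+1-q+i\lambda)G+\tfrac12q\,e^{-i\delta z}\tilde G,\\
G'&=-2\epsilon^{-2}\left[(\mu-1+q+i\lambda)F+q\,e^{-i\delta z}\tilde F\right].
\end{aligned}
$$

The boundary conditions are $F(0)=i\epsilon G(0)/2$ and $F(1)=-i\epsilon G(1)/2$. The tilde equations have $i\to-i$ with $\Lambda$ unchanged. Since $\mu=\sqrt{1+\delta^2/4}$, all coefficients are analytic at $\epsilon=0$, and for bounded $\Lambda$

$$
\begin{aligned}
F'&=G+O(\epsilon^2),\\
G'&=-\left[\pi^2+2i\Lambda+2\pi^2\epsilon(2r-h)\right]F-4\pi^2\epsilon r\,e^{-2\pi i\zeta}\tilde F+O(\epsilon^2).
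\end{aligned} \tag{C1}
$$

Impose the conditions at $\zeta=0$. Let $\mathcal M(\Lambda,\epsilon)$ be the analytic $2\times2$ matrix that maps $(G(0),\tilde G(0))$ to $(B,\tilde B)$, where $B=F(1)+i\epsilon G(1)/2$. The eigenvalues are the zeros of $\det\mathcal M$.

At $\epsilon=0$ the matrix is diagonal, with entries $\sin k_\pm/k_\pm$ and $k_\pm^2=\pi^2\pm2i\Lambda$. Its determinant vanishes at $\pm\Lambda_m$, where $\Lambda_m=-i\pi^2(m^2-1)/2$. The zero at $\Lambda_1=0$ is double, and those with $m\ge2$ are simple.

Near $\Lambda_m$ write $\Lambda=\Lambda_m+\Gamma$, so that $F=G(0)\sin(m\pi\zeta)/(m\pi)+O(|\Gamma|+\epsilon)$. Integrating the derivative of $G\sin m\pi\zeta-m\pi F\cos m\pi\zeta$ over $[0,1]$ and using (C1) gives

$$
\begin{aligned}
(-1)^mm^2\pi^2B={}&\left[i(\Gamma+m^2\pi^2\epsilon)+\pi^2\epsilon(2r-h)\right]G(0)\\
&+4\pi^3m\,\epsilon r\int_0^1e^{-2\pi i\zeta}\tilde F\sin m\pi\zeta\,d\zeta+O(|\Gamma|^2+\epsilon^2).
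\end{aligned} \tag{C2}
$$

For $m\ge2$ the other diagonal entry of $\mathcal M$ is nonzero at $\Lambda_m$, and the off-diagonal entries are $O(\epsilon)$. The zero is therefore fixed to first order by the square bracket in (C2), so that

$$
\operatorname{Re}\Lambda=-m^2\pi^2\epsilon+O(\epsilon^2)<0 . \tag{C3}
$$

The zero near $-\Lambda_m$ is its complex conjugate.

For $m=1$ we insert the leading term $\tilde F=\tilde G(0)\sin(\pi\zeta)/\pi$ and use $\int_0^1e^{-2\pi i\zeta}\sin^2\pi\zeta\,d\zeta=-1/4$. The integral term in (C2) becomes $-\pi^2\epsilon r\,\tilde G(0)$. With $\Lambda=\pi^2\epsilon p$,

$$
\epsilon^{-2}\det\mathcal M=(p+1)^2+(2r-h)^2-r^2+O(\epsilon)
$$

for bounded $p$. Since $(2r-h)^2-r^2=f'(r)-1$, Rouché's theorem gives the two eigenvalues (22).

It remains to exclude growing modes at large $\Lambda$. By Eq. (21), there is a radius $\Lambda_*$, independent of $\epsilon$ and $r$, such that every imaginary eigenvalue has $|\Lambda|<\Lambda_*$. We choose it different from all $|\Lambda_m|$. For small $\epsilon$, Rouché's theorem shows that there are no eigenvalues on the circle $|\Lambda|=\Lambda_*$, and that those inside it are the finitely many found above.

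Now fix such an $\epsilon$ and decrease $r$ to zero. No eigenvalue can enter or leave the region $\operatorname{Re}\Lambda\ge0$, $|\Lambda|\ge\Lambda_*$ through the circle or the imaginary axis. By Appendix A, none can do so through infinity. At $r=0$ the region contains no eigenvalues, by Eq. (9), and it therefore contains none for any $r\in[0,r_{\max}]$. All eigenvalues other than $\lambda_\pm$ thus have negative real part.
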